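# Semi-analytic bounds on trapped axion-like particles from the diffuse supernova flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semi-analytic models of proto-neutron star cooling reproduce the SN 1987A bound on axion-like particles (ALPs) coupled to nucleons, but only in the free-streaming regime. We extend them to trapped ALPs and obtain the temperature of the escaping particles in closed form. The ALPs from all past supernovae form a steady background that resonantly excites the 15.11 MeV level of ¹²C. For long-lived ALPs coupled to protons, published Borexino data then exclude $g_{ap}>4.3\times10^{-6}$ at small mass and $g_{ap}>4.9\times10^{-6}$ at $m_a=10$ MeV (90% C.L.). Between 1 and 10 MeV this is four to five times stronger than the best existing limit. The allowed window above the cooling bound shrinks from a factor of eight to a factor of two or less. It closes if the cosmic supernova rate is 1.5–1.8 times our reference value. Deuteron breakup in SNO gives a complementary limit that also covers equal proton and neutron couplings.

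## I. Introduction

Light particles that interact feebly with ordinary matter are often best tested in stars [1]. A core-collapse supernova is hot enough to produce axion-like particles (ALPs) with MeV masses, and dense enough to make their coupling to nucleons the relevant one. If they carried away more energy than neutrinos, the SN 1987A neutrino burst would have been too short.

Foguel and Fraga [2] recently derived this cooling bound for massive ALPs from a semi-analytic model of the proto-neutron star (PNS) [3,4]. They found agreement with simulations for the lower edge of the excluded band. They left open the trapping regime, where ALPs are reabsorbed and the band ends.

The strongest limits in that regime are usually quoted for $g_{an}=0$. With simulated profiles, Lella *et al.* [5] find that cooling excludes couplings up to $g_{ap}\simeq2.5\times10^{-6}$ for $m_a\lesssim10$ MeV. Their Kamiokande-II limit covers larger couplings only for $m_a\lesssim1$ MeV. Solar and reactor ALPs constrain $g_{ap}\gtrsim4\times10^{-5}$ at masses of a few MeV [6,7].

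The best limit in between is due to Alonso-González *et al.* [8]. They use the Galactic flux of supernova ALPs and the reaction $ap\to p\gamma$ in Super-Kamiokande to exclude $2\times10^{-5}\lesssim g_{ap}\lesssim2\times10^{-4}$ for $m_a=1$–70 MeV. Their Hyper-Kamiokande projection reaches about $10^{-5}$. For long-lived ALPs above 1 MeV, the window

$$2.5\times10^{-6}\lesssim g_{ap}\lesssim2\times10^{-5}\tag{1}$$

is therefore open.

In this work we add trapping to the semi-analytic framework and show that existing data exclude most of this window. The gain comes from nuclear absorption, which needs no electromagnetic vertex and can be computed from measured quantities.

Several ingredients are known. Thermal emission from an "axiosphere" is treated in Refs. [9,10], and its plateau at large coupling is noted in Refs. [5,11]. The diffuse supernova axion background was introduced in Ref. [12]. Nuclear excitation by axions goes back to Refs. [13,14], deuteron breakup was used for solar axions in Ref. [6], and the 15.11 MeV line has served in other dark-sector searches [15]. The closed-form trapping solution and the resulting Borexino and SNO limits are, to our knowledge, new.

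Section II describes the PNS atmosphere, the ALP transport, the diffuse fluxes and the detection cross sections. Section III gives the bounds and their uncertainties, and Sec. IV summarizes what remains open.

## II. Methodology

We use the interaction

$$\mathcal L=\frac{\partial_\mu a}{2m_N}\sum_{N=p,n}g_{aN}\,\bar\psi_N\gamma^\mu\gamma_5\psi_N ,\qquad g_{0,3}=\frac{g_{ap}\pm g_{an}}{2}.\tag{2}$$

The universal coupling of Ref. [2] is $g_0=g_{aNN}$, $g_3=0$. The ALP energy and momentum are $\omega$ and $p$, and $n(x)=1/(e^x-1)$.

### A. Review of the analytic setup

Trapped ALPs decouple near the surface, so we need only the outer layer of the model of Ref. [4]. It is a gray Eddington atmosphere, with luminosity per neutrino species and temperature

$$L_\nu=4\pi R^2\,\frac{7\pi^2}{960}T_\nu^4,\qquad T^4=T_0^4\left(1+\tfrac32\tau_\nu\right),\qquad T_0=2^{-1/4}T_\nu .\tag{3}$$

The neutrino optical depth obeys $d\tau_\nu=kT^2d\Sigma$, where $\Sigma$ is the column density. For free nucleons, Eqs. (23) and (26) of Ref. [4] give $k=6.35\times10^{-19}\ {\rm cm^2\,g^{-1}\,MeV^{-2}}$.

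Differentiating Eq. (3) gives $d(T^2)=\frac34kT_0^4\,d\Sigma$. With $\theta=T/T_0$, and hydrostatic equilibrium of a nucleon gas under surface gravity $g_s$, we find

$$\Sigma=\Sigma_0(\theta^2-1),\qquad \Sigma_0=\frac{4}{3kT_0^2},\qquad \rho=\frac{m_Ng_s\Sigma}{T}.\tag{4}$$

The energy balance is $-dE/dt=6L_\nu+L_a$. Writing $\lambda=L_a/6L_\nu$, neutrinos carry a fraction $1/(1+\lambda)$ of the released energy $E_{\rm tot}$. The cooling criterion excludes $\lambda>1$.

### B. Including ALP trapping

Detailed balance converts the bremsstrahlung rate of Ref. [2], for a coupling $g$, into an inverse mean free path. With stimulated emission included and $x=\omega/T$,

$$\chi=\frac{g^2\,p\,\rho\,\Gamma_\sigma}{8m_N^3f_{\rm sup}\,\omega^2}\sqrt{1+\frac{\pi x}{4}}\,(1-e^{-x}),\qquad \Gamma_\sigma=\frac{4\rho\sqrt{m_NT}}{\pi^{3/2}m_\pi^4}.\tag{5}$$

Here $\Gamma_\sigma$ is the spin-fluctuation rate [1], and $f_{\rm sup}\simeq6$ accounts for effects beyond one-pion exchange [2].

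We have $p\le\omega$, $1-e^{-x}\le x/(1+x/2)$ and $\sqrt{1+\pi x/4}\le1+x/2$. Therefore, for every mass and energy,

$$\chi\le\frac{g^2\rho^2}{2\pi^{3/2}f_{\rm sup}\,m_\pi^4m_N^{5/2}T^{1/2}} .\tag{6}$$

Integrating over depth, $d\Sigma/\rho$, with Eq. (4) bounds the ALP optical depth by

$$\tau(\theta)=\frac{g^2}{g_1^2}\,h(\theta),\qquad h=\tfrac45\theta^{5/2}-4\theta^{1/2}+\tfrac{16}{5},\qquad \frac1{g_1^2}=\frac{g_s\Sigma_0^2}{2\pi^{3/2}f_{\rm sup}\,m_\pi^4(m_NT_0)^{3/2}} .\tag{7}$$

For the couplings of interest the core is opaque. The formal solution of the transfer equation then gives the flux-averaged occupation number of the emerging ALPs,

$$\bar f(\omega)=\int_0^1 2\mu\,d\mu\int_0^\infty ds\,e^{-s}\,n\!\left(\frac{\omega}{T(\tau_\omega=\mu s)}\right),\tag{8}$$

where $\mu$ is the direction cosine and $\tau_\omega$ is the actual ALP optical depth. Two lower bounds follow.

The first is immediate. Since $T\ge T_0$ throughout the atmosphere,

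$$\bar f(\omega)\ge n(\omega/T_0).\tag{9}$$

This holds for any absorption process and any coupling.

The second uses Eq. (7). The temperature rises inward and $\tau_\omega\le\tau$, so replacing $\tau_\omega$ by $\tau$ can only lower Eq. (8). The derivative $h'=2(\theta^2-1)\theta^{-1/2}$ is log-concave for $\theta>1$, because

$$(\ln h')''=-(\theta-1)^{-2}-(\theta+1)^{-2}+\tfrac12\theta^{-2}<0 .$$

Its integral $h$ is then log-concave too, so $T$ is a convex function of $\ln\tau$. Since $n(\omega/T)$ is increasing and convex in $T$, it is also convex in $\ln\tau$. With the weights of Eq. (8), $\langle\ln\mu s\rangle=-\frac12-\gamma_E$. Jensen's inequality gives

$$\bar f(\omega)\ge n(\omega/T_a),\qquad T_a=\theta_aT_0,\qquad \tau(\theta_a)=e^{-1/2-\gamma_E}=0.34 .\tag{10}$$

Next we include gravity, with lapse $\alpha$ at the surface. For $R>4GM$, every outgoing ALP with energy $\omega>m_a$ at infinity escapes. The local emission per unit area is $p_{\rm loc}^2\bar f\,d\omega\,dt/8\pi^2$, and $d\omega\,dt$ is invariant. Hence

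$$\frac{d^2N_a}{d\omega\,dt}=\frac{R^2}{2\pi\alpha^2}\,(\omega^2-\alpha^2m_a^2)\,\bar f\ \ge\ \frac{R^2}{2\pi\alpha^2}\,p^2\,n(\omega/T_a).\tag{11}$$

From here on temperatures are redshifted to infinity, and we use the right-hand side of Eq. (11) as the emitted spectrum. Comparing with Eq. (3),

$$\lambda=\frac{2}{21}\,\theta_a^4\,\psi\!\left(\frac{m_a}{T_a}\right),\qquad \psi(y)=\frac{15}{\pi^4}\int_y^\infty dx\,x\,(x^2-y^2)\,n(x).\tag{12}$$

Setting $\lambda=1$ in Eq. (12) fixes $\theta_a$, and Eq. (10) then gives the coupling. This is the upper branch of the cooling contour at any mass.

For light ALPs the branch lies at $\theta_*=(21/2)^{1/4}=1.80$, at a coupling that we call $g_*$. For $g\ge g_*$ we have $h(\theta_a)=h(\theta_*)\,g_*^2/g^2$. The ratio $h/(\theta-1)^2$ is increasing, because $h'/(\theta-1)=2(\theta+1)/\sqrt\theta$ is. It follows that

$$\theta_a\ge1+0.80\,\frac{g_*}{g}.\tag{13}$$

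The ratio changes only from 2.00 to 2.05 between $\theta=1$ and $\theta_*$, so Eq. (13) is nearly an equality, and we use it as one. For light ALPs it implies $\lambda\ge2/21$ however large the coupling is.

### C. Calibration and diffuse fluxes

As is usual for the diffuse supernova neutrino background (DSNB) [16], we describe the time-integrated emission by one temperature. We take $E_{\rm tot}=3\times10^{53}$ erg and $T_\nu=4$ MeV, so that $T_0=3.36$ MeV.

The neutrino energy $E_{\rm tot}/(1+\lambda)$ fixes the time integral of the emitting area in Eq. (11). The result is

$$\frac{dN_a}{d\omega}=A\,p^2\,n(\omega/T_a),\qquad A=\frac{20E_{\rm tot}}{7\pi^4T_\nu^4(1+\lambda)}=\frac{2.15\times10^{55}\ {\rm MeV^{-3}}}{1+\lambda}.\tag{14}$$

In $A$ we use the massless value of $\lambda$, which underestimates the flux of massive ALPs.

The only remaining parameter is $g_*$. For $M=1.4M_\odot$ and $R=15$ km, the local temperature is $T_0=3.95$ MeV, with $\Sigma_0=1.35\times10^{17}\ {\rm g\,cm^{-2}}$ and $g_s=9.7\times10^{13}\ {\rm cm\,s^{-2}}$. Equations (7) and (10) then give

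$$g_*=3.4\times10^{-7}\sqrt{f_{\rm sup}}\simeq8\times10^{-7}$$

for the universal coupling. This is a lower estimate, since Eq. (6) overstates the opacity.

For $g_{an}=0$ the neutron-rich atmosphere is more transparent, and we calibrate on the simulation result $g_*=2.5\times10^{-6}$ [5]. As a check, Eq. (13) then predicts a local emission temperature of 4.2 MeV at $g_{ap}=3\times10^{-5}$. Reference [5] finds about 4 MeV.

An ALP observed with momentum $p$ was emitted at redshift $z$ with $p_z=(1+z)p$ and $\omega_z=(p_z^2+m_a^2)^{1/2}$. The flux per unit energy equals the number density per unit momentum, and $dN_a/dp=(p/\omega)\,dN_a/d\omega$. Summing over all past supernovae gives

$$\Phi(\omega)=A\int dz\,\frac{\mathcal R(z)}{H(z)}\,\frac{p_z^3}{\omega_z}\,n(\omega_z/T_a).\tag{15}$$

The local core-collapse rate is $\mathcal R_0=1.25\times10^{-4}\ {\rm Mpc^{-3}yr^{-1}}$, and it rises tenfold by $z=1$ [16]. We take $\mathcal R\propto(1+z)^{3.3}$ up to $z=1$, keep it constant up to $z=2$, and drop earlier supernovae. With $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.3$, we have $\mathcal R_0/H_0=1.78\times10^{-57}\ {\rm cm^{-2}s^{-1}}$.

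Simpson's rule reduces Eq. (15) to a seven-term sum,

$$\Phi=\frac{0.0382\ {\rm cm^{-2}s^{-1}MeV^{-3}}}{1+\lambda}\sum_i w_i\,\frac{p_{z_i}^3}{\omega_{z_i}}\,n(\omega_{z_i}/T_a),\tag{16}$$

with the following nodes and weights.

| $z_i$ | 0 | 0.25 | 0.5 | 0.75 | 1 | 1.5 | 2 |
|---|---|---|---|---|---|---|---|
| $w_i$ | 0.083 | 0.614 | 0.486 | 1.391 | 1.399 | 2.829 | 0.553 |

For $m_a\gtrsim1$ MeV, time-of-flight dispersion also spreads Galactic bursts over centuries. Their mean flux is $f_G\,dN_a/d\omega$, with $f_G=1.3\times10^{-55}\ {\rm cm^{-2}s^{-1}}$ [8].

This larger flux is useful only for continuum absorption. ALPs of a given energy from one supernova arrive together, so a narrow resonance sees the Galaxy only in rare bursts. For carbon we therefore use Eq. (16) alone, which is steady at any mass.

### D. Absorption in carbon and deuterium

For slow nucleons and long wavelengths, Eq. (2) reduces to the coupling $\sum_ig_i\,\boldsymbol\sigma_i\cdot\nabla a/2m_N$. The golden rule, divided by the velocity $p/\omega$, gives

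$$\sigma=\kappa\,p\sum_f\Big|\langle f|\sum_ig_i\,\boldsymbol\sigma_i\cdot\hat{\mathbf p}\,|0\rangle\Big|^2\delta(\omega-E_f),\qquad \kappa=\frac{\pi}{4m_N^2}=3.47\times10^{-28}\ {\rm cm^2}.\tag{17}$$

Recoil and finite-size corrections are of relative order $\omega/m_N$ and $p^2R_{\rm nuc}^2$.

The $1^+$ level of ¹²C at $E_C=15.11$ MeV forms an isospin triplet with the ground states of ¹²B and ¹²N. Its excitation strength is therefore fixed by beta decay. We use the slower of the two decays, that of ¹²N, with $\log ft=4.12$ [17]. For $g_A=1.275$, the Gamow–Teller strength from the ¹²C ground state is

$$B_{\rm GT}=\frac{3\times6144\ {\rm s}}{g_A^2\,ft}=0.86 .$$

An isospin rotation doubles this strength for the operator $\sum_i\boldsymbol\sigma_i\tau_{3i}$, and one third of it lies along $\hat{\mathbf p}$. Thus

$$\sigma_C=\tfrac23B_{\rm GT}\,\kappa\,g_3^2\,p\;\delta(\omega-E_C).\tag{18}$$

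The level decays to the ground state by a single photon with probability $b=0.88$ [17].

For the deuteron, the operator in Eq. (17) is $g_3(\boldsymbol\sigma_p-\boldsymbol\sigma_n)+g_0(\boldsymbol\sigma_p+\boldsymbol\sigma_n)$. The two terms lead to spin-singlet and spin-triplet final states, so they do not interfere. Let $B=2.225$ MeV be the binding energy and $E=\omega-B$. Keeping the ¹S₀ and triplet D-wave final states,

$$\sigma_d=\kappa\,p\left[\tfrac43g_3^2F_S(\omega)+8g_0^2F_D(\omega)\right].\tag{19}$$

The omitted partial waves only add to this.

The first term is the result of Ref. [6], their Eq. (30). In our notation,

$$F_S=\frac2\pi\,\frac{\sqrt{BE}\,(\sqrt B+\sqrt\epsilon)^2}{\omega^2(E+\epsilon)},\tag{20}$$

where $\epsilon=0.074$ MeV is the energy of the virtual singlet state.

For the second term, write $\boldsymbol\sigma_p+\boldsymbol\sigma_n=2(\mathbf J-\mathbf L)$. The operator $\mathbf J$ cannot break up the deuteron, and $\mathbf L$ acts only on its D-wave component. This gives the factor $4L(L+1)/3=8$.

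The D-wave phase shifts are small at these energies, so $F_D$ is the D-state momentum distribution per unit energy. We use the Yamaguchi form [18], normalized to the measured asymptotic wave function:

$$F_D=\frac{2Z\eta^2}{\pi}\,\frac{E^{5/2}}{B^{3/2}\omega^2}\left(\frac{E_\Lambda-B}{E_\Lambda+E}\right)^4 .\tag{21}$$

Here $\eta=0.0256$ is the asymptotic D/S ratio, $Z=1.69$ is the effective-range normalization, and $E_\Lambda=102$ MeV. Equation (21) integrates to a D-state probability of 3.4%, below the 5–6% of realistic potentials.

## III. Results

In a test of the Pauli principle, Borexino observed no events above 12.5 MeV in 467.8 live days [19]. For 16.4 MeV photons the collaboration quotes an efficiency of 0.50 on $2.37\times10^{31}$ carbon nuclei, and a limit of 2.44 events at 90% C.L.

The 15.11 MeV line lies more than eight standard deviations of the energy resolution above this threshold. Its efficiency is not published, so we reduce the quoted one by 10% to allow for energy leakage. The exposure is then $4.3\times10^{38}$ nuclei × s, and Eq. (18) predicts

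$$N=2.84\times10^{11}\,(g_{ap}-g_{an})^2\,\frac{p}{E_C}\,\frac{\Phi(E_C)}{\rm cm^{-2}s^{-1}MeV^{-1}}\tag{22}$$

events.

As an example, take $g_{ap}=4\times10^{-6}$, $g_{an}=0$ and $m_a\to0$. Then $\theta_a=1.5$, $T_a=5.05$ MeV and $\lambda=0.48$. The terms of the sum in Eq. (16) are 1.00, 5.31, 2.82, 5.17, 3.21, 2.26 and 0.14 MeV². They give $\Phi=0.51$ and $N=2.33$. Table I lists other couplings.

**Table I.** Expected Borexino events for $g_{an}=0$. The flux is for $m_a\to0$, in ${\rm cm^{-2}s^{-1}MeV^{-1}}$.

| $g_{ap}/10^{-6}$ | $\theta_a$ | $\lambda$ | $\Phi(E_C)$ | $N$ ($m_a\to0$) | $N$ (10 MeV) |
|---|---|---|---|---|---|
| 2.5 | 1.80 | 1.00 | 0.91 | 1.62 | 1.34 |
| 3 | 1.67 | 0.73 | 0.74 | 1.88 | 1.60 |
| 4 | 1.50 | 0.48 | 0.51 | 2.33 | 2.05 |
| 5 | 1.40 | 0.37 | 0.39 | 2.77 | 2.48 |
| 7 | 1.29 | 0.26 | 0.27 | 3.7 | 3.4 |
| 10 | 1.20 | 0.20 | 0.19 | 5.3 | 5.0 |
| 20 | 1.10 | 0.14 | 0.12 | 13.3 | 12.5 |

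The signal grows with the coupling across the whole window. Requiring $N<2.44$ gives our main result, Table II. The mass dependence is weak because redshift costs a massive particle less energy than a massless one.

**Table II.** Borexino upper limits (90% C.L.) for $g_{an}=0$. The previous limit is about $2\times10^{-5}$ [8].

| $m_a$ [MeV] | ≤ 5 | 10 | 12 | 14 |
|---|---|---|---|---|
| $g_{ap}/10^{-6}$ | 4.3 | 4.9 | 5.9 | 11 |

The flux increases with $\theta_a$ throughout $1\le\theta_a\le\theta_*$. Setting $\theta_a=1$ gives $\Phi(E_C)=0.066$ for light ALPs, and a limit that does not use the calibration of $g_*$:

$$|g_{ap}-g_{an}|<1.2\times10^{-5}\qquad(m_a\le10\ {\rm MeV}).\tag{23}$$

This already improves on Ref. [8]. It also applies to ALPs coupled only to neutrons, for which $ap\to p\gamma$ gives no limit.

For $g_{ap}=g_{an}$ the carbon line is not excited, and we turn to SNO. Its neutron count corresponds to a ⁸B neutrino flux of $5.25\pm0.20$, in units of $10^6\ {\rm cm^{-2}s^{-1}}$ [20]. ALP-induced breakup would add to that count.

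An independent value follows from the Super-Kamiokande elastic-scattering flux, $2.336\pm0.044$ [21]. Reactor oscillation parameters give a survival probability $P_{ee}=0.335\pm0.012$ near 10 MeV. Dividing by $P_{ee}+0.155(1-P_{ee})$, which includes $\nu_{\mu,\tau}$ scattering, gives $5.33\pm0.16$.

The excess is $-0.08\pm0.26$. With a flat prior on positive values it is below 0.38 at 90% credibility. The mean neutral-current cross section is $0.48\times10^{-42}\ {\rm cm^2}$ [22], so any additional breakup rate must be below $1.8\times10^{-37}\ {\rm s^{-1}}$ per deuteron.

Deuterons in the PNS atmosphere absorb the same ALPs that SNO would detect. For this channel we therefore use only the floor of Eq. (9). The mean Galactic flux gives the rate

$$\Gamma_d=\frac{9.7\times10^{-28}\ {\rm s^{-1}MeV^{-3}}}{1+\lambda}\left[\tfrac43g_3^2J_S+8g_0^2J_D\right],\qquad J_{S,D}=\int d\omega\,p^3\,n(\omega/T_0)\,F_{S,D}.\tag{24}$$

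Table III gives the integrals and the limits. We evaluate $\lambda$ with $g_*=2.5\times10^{-6}$. The largest value allowed by cooling, $\lambda=1$, would weaken the limits by at most a factor of 1.35.

**Table III.** SNO upper limits for the mean Galactic flux.

| $m_a$ [MeV] | $J_S$ [MeV³] | $J_D$ [MeV³] | $g_{ap}$ or $g_{an}$ alone | universal $g_{aNN}$ |
|---|---|---|---|---|
| 1 | 20.8 | 0.20 | $5.8\times10^{-6}$ | $1.2\times10^{-5}$ |
| 2 | 13.9 | 0.20 | $6.8\times10^{-6}$ | $1.2\times10^{-5}$ |
| 5 | 3.5 | 0.15 | $1.2\times10^{-5}$ | $1.3\times10^{-5}$ |
| 10 | 0.54 | 0.07 | $2.6\times10^{-5}$ | $1.9\times10^{-5}$ |

The actual Galactic flux fluctuates around its mean [23]. The SNO limits scale approximately as $f_G^{-1/2}$, so a flux at half the mean would weaken them by about 40%. The Borexino limits are free of this effect.

We now examine how Table II depends on the inputs. The inequalities of Sec. II B are exact within the atmosphere model. The model itself is an approximation, since it is static, has one representative temperature, and neglects ALP feedback on the temperature profile.

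*Temperature.* For $T_\nu=3.5$ and 5 MeV, the light-ALP limit becomes $5.7\times10^{-6}$ and $3.6\times10^{-6}$, respectively.

*Normalization.* Let a factor $\mathcal N$ multiply Eq. (22). It includes the supernova rate and energy, the efficiency, and isospin mixing in ¹²C, which we estimate at 15% in the rate. For $\mathcal N=0.5$ the limit is $9\times10^{-6}$, still twice as strong as that of Ref. [8]. For $\mathcal N\gtrsim1.5$, or 1.8 at 10 MeV, the first row of Table I is excluded and the window closes.

Our reference normalization is probably on the low side. Without ALPs it gives a DSNB $\bar\nu_e$ flux between 13.3 and 35 MeV of $1.3\ {\rm cm^{-2}s^{-1}}$ for $T_\nu=4$ MeV, or 2.0 for 5 MeV. A recent calculation finds 2.5–7.3 in the same interval when the core-collapse rate is varied [24]. This corresponds to $\mathcal N=1.9$–5.5 or 1.2–3.6, respectively. The window is closed over most of that range.

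*Absorption in the ejecta.* Reference [5] estimates a 20% loss at $g_{ap}=3\times10^{-5}$, and Ref. [25] stresses absorption by nuclei outside the axiosphere. The optical depth scales as $g^2$, so this estimate gives less than 1% at our limit. Even a fifteenfold larger opacity would leave $g_{ap}=2\times10^{-5}$ excluded. We claim exclusion only up to $3\times10^{-5}$, which overlaps with Ref. [8].

*Lifetime.* The SNO limits require the ALP to cross the Galaxy, as does Ref. [8]. The Borexino limits require a cosmological lifetime, which is a stronger assumption. Both need the induced photon coupling [26] to be strongly suppressed.

Faster decay into photons does not reopen the window. By Eq. (12), trapped ALPs with $m_a\le10$ MeV carry at least 3% of $E_{\rm tot}$. At most 1% may be deposited in the progenitor, and at most $10^{-4}$ may emerge as gamma rays [11]. The long-lived case is the one those arguments leave open.

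## IV. Outlook

We extended the semi-analytic description of supernova ALP emission to the trapping regime. It yields the upper branch of the cooling contour, the temperature $T_a\simeq T_0(1+0.80\,g_*/g)$, and a floor on the flux that no increase of the opacity in the atmosphere can remove.

Combined with the measured Gamow–Teller strength of ¹²C, this flux turns a published Borexino null result into the limit $g_{ap}<(4.3\text{–}4.9)\times10^{-6}$ for $m_a\le10$ MeV. This is four to five times stronger than the Super-Kamiokande limit and twice as strong as the Hyper-Kamiokande projection. SNO adds $g_{aNN}\lesssim1.3\times10^{-5}$ for the universal coupling between 1 and 5 MeV.

We have not changed the free-streaming edge of the cooling bound. With our reference inputs, a strip between $2.5\times10^{-6}$ and the limits of Table II also remains allowed. Excluding it requires a rate limit only 1.5–1.8 times stronger than the one used here. A search at 15.11 MeV in the complete Borexino data set [27], or in KamLAND or JUNO, could provide it.
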